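\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Convergence of Safeguarded Limited-Memory BFGS and of the Dai--Yuan Method on Locally Lipschitz Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
BFGS and limited memory BFGS (L-BFGS) are often applied to nonsmooth functions with an Armijo-Wolfe line search, although both can converge to non-optimal points. We show that the failure of L-BFGS is not cured by the choice of memory or scaling: for every memory size there is a convex piecewise linear function on which it can fail under every scaling rule. We then show that one additional stored vector does cure it. The safeguarded method keeps the same line search and needs no bundle, gradient sampling or quadratic programming. On \emph{every} locally Lipschitz function, using \emph{any} Armijo-Wolfe line search, its iterates, if bounded, have a Clarke stationary cluster point. With a simple restart rule, every cluster point is stationary. On every convex function the values converge to the infimum. The same theorems hold for full BFGS with the safeguard and, with no safeguard, for the classical Dai--Yuan conjugate gradient method. Finally, with one fixed restart schedule that uses no information about the function, the method finds a $(\delta,\epsilon)$-stationary point of a Lipschitz function in $\tilde O(\delta^{-1}\epsilon^{-3})$ iterations and an $\epsilon$-minimizer of a convex Lipschitz function in $\tilde O(\epsilon^{-2})$ iterations, independently of the dimension, and its values converge linearly on every piecewise linear function that is bounded below, convex or not.
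\end{abstract}

\section{Introduction}\label{sec:intro}
The limited memory BFGS (L-BFGS) method \cite{LN89} requires only a few stored vectors and an Armijo-Wolfe line search. It is therefore tempting to apply it to large nonsmooth problems, although no convergence theory supports this. In this paper we show that one more stored vector is enough to obtain such a theory, for all locally Lipschitz functions and with no change to the line search.

Lewis and Overton \cite{LO13} observed that full BFGS is very reliable on nonsmooth functions. In their Challenge~7.1 they asked whether, for a locally Lipschitz semi-algebraic function with bounded level sets and random initial data, every cluster point of the iterates is Clarke stationary and the function values converge linearly. Convergence has been proved for the Euclidean norm by Guo and Lewis \cite{GL18}, and recently for all norms and some other structured convex functions by Xie \cite{Xie26}. However, Xie also constructs a convex piecewise linear function of two variables on which BFGS converges to a non-optimal point. Without convexity, BFGS can fail even on smooth functions \cite{Dai02}.

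For L-BFGS, Asl and Overton \cite{AO21} studied the function
\begin{equation}\label{AOf}
f(x)=a|x^{(1)}|+\sum_{i=2}^n x^{(i)}
\end{equation}
and proved that, for large $a$, the method with one update and the usual scaling converges to a non-optimal point. They left open whether scaling is generally to be avoided on nonsmooth problems, and they later proved that the method with one update and no scaling succeeds on \eqref{AOf} \cite{AO26}.

Quasi-Newton methods with general nonsmooth convergence guarantees do exist, but they bring in other machinery. Some use null steps and subgradient aggregation, with a special line search and a semismoothness assumption \cite{HMM07}. Others solve quadratic programs built from bundles or sampled gradients \cite{CQ15,CRZ20}. This leaves a basic question. Can a method that simply computes a direction and takes an Armijo-Wolfe step along it be guaranteed to work on nonsmooth functions?

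We answer this question affirmatively. The method that we analyze stores a vector $u$ which approximates a solution of the inequalities $g^Tu\ge1$, where $g$ ranges over the gradients encountered. When a new gradient clearly violates its inequality, $u$ is corrected by a projection, and the quasi-Newton direction is used if it passes an angle test. Otherwise $-u$ is itself a descent direction, and it is used instead. If one always searches along $-u$, the result is exactly the conjugate gradient method of Dai and Yuan \cite{DY99}, whose convergence was proved in \cite{DY99} for functions with Lipschitz gradients. To our knowledge, our results make it the first classical line search method for smooth optimization shown to converge, unmodified, on all locally Lipschitz functions, or even on all convex functions.

Several ingredients are known. The projection is the relaxation method for linear inequalities \cite{Agm54,MS54}. Our basic estimate is a form of the perceptron bound with a moving target \cite{Nov62,CCG07}. Computing nonsmooth descent directions by conjugate gradient recurrences goes back to Wolfe \cite{Wol75} and Lemar\'echal \cite{Lem75}. The closest work we know is of two kinds. Krutikov and his coauthors \cite{KV14,TK23} compute directions by the same projection, viewed as the Kaczmarz method; as far as we know, their convergence theory concerns convex functions and relies on restarts and accurate line searches. Bethke, Griewank and Walther \cite{BGW23} extend Wolfe's method to semismooth functions, using pairs of directionally active generalized gradients, and show that it can converge only to Clarke stationary points. We need neither convexity, semismoothness, restarts nor an accurate line search, we do not assume that the iterates converge, and we allow quasi-Newton steps.

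The remaining sections proceed as follows. In \S\ref{sec:methods} we define the methods and identify the Dai--Yuan method as a special case. In \S\ref{sec:failure} we show that L-BFGS can fail for every memory size and every scaling, deferring a calculation to Appendix~\ref{appA}. Our main results are in \S\ref{sec:conv}: Theorem~\ref{thm:main} for locally Lipschitz functions, Theorem~\ref{thm:all} on stationarity of all cluster points, and Theorem~\ref{thm:convex} for convex functions. In \S\ref{sec:rates} we derive rates of convergence, deferring the piecewise linear case to Appendix~\ref{appB}. We discuss the limitations of the results in \S\ref{sec:conclude}.

\section{The Limited-Memory Methods}\label{sec:methods}
Let $f:\R^n\to\R$ be locally Lipschitz, and let $\|\cdot\|$ be the Euclidean norm. We use the following standard facts about the Clarke subdifferential $\partial f$ \cite{Cla90}. It has nonempty compact convex values, and it is locally bounded with closed graph. Its support function is the Clarke directional derivative. It contains $\nabla f(x)$ whenever this exists, and it is the usual subdifferential if $f$ is convex. A point $x$ is \emph{stationary} if $0\in\partial f(x)$.

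\subsection{Armijo-Wolfe Steps and L-BFGS}
Fix $0<c_1<c_2<1$, and write $f_k=f(x_k)$. Suppose we are given $x_k$, $g_k\in\partial f(x_k)$ and a direction $d_k$ with $g_k^Td_k<0$. An \emph{Armijo-Wolfe step} consists of a steplength $t_k\ge0$, the point $x_{k+1}=x_k+t_kd_k$ and a vector $g_{k+1}\in\partial f(x_{k+1})$ such that
\begin{align}
f_{k+1}&\le f_k+c_1t_kg_k^Td_k,\label{armijo}\\
g_{k+1}^Td_k&\ge c_2\,g_k^Td_k.\label{wolfe}
\end{align}
In \cite{LO13,AO21} it is required in addition that $t_k>0$ and $g_{k+1}=\nabla f(x_{k+1})$. Our convergence results apply in particular to such steps.

The slightly more general definition has the advantage that a step exists whenever $f$ is bounded below along the ray. Indeed, $f(x_k+td_k)-c_1tg_k^Td_k$ then has a minimizer $t_k$ over $t\ge0$, and this satisfies \eqref{armijo}. By minimality, the Clarke derivative of $f$ at $x_{k+1}$ in the direction $d_k$ is at least $c_1g_k^Td_k$, so some $g_{k+1}\in\partial f(x_{k+1})$ satisfies \eqref{wolfe}. We stop a method if $g_k=0$ or if no step exists. In the first case $x_k$ is stationary, and in the second $f$ is unbounded below along $d_k$. Statements about limits refer to runs that do not stop.

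Let $s_k=x_{k+1}-x_k$ and $y_k=g_{k+1}-g_k$. If $t_k>0$, then $s_k^Ty_k>0$ by \eqref{wolfe}. L-BFGS with memory $m$ uses the direction $-H_kg_k$, where $H_k$ is obtained from $\gamma_kI$ by applying the updates
\begin{equation}\label{bfgs}
H\leftarrow V_j^THV_j+\frac{s_js_j^T}{s_j^Ty_j},\qquad V_j=I-\frac{y_js_j^T}{s_j^Ty_j},
\end{equation}
for $j=\max\{0,k-m\},\ldots,k-1$ in turn, skipping any pair with $s_j=0$. The unscaled method has $\gamma_k=1$, and the usual scaling is $\gamma_k=s_{k-1}^Ty_{k-1}/y_{k-1}^Ty_{k-1}$.

\subsection{The Safeguard}
The following algorithm has a parameter $K\ge1/c_2$ and a rule that designates certain iterations as \emph{restarts}. Iteration $0$ is always a restart, and there need not be any others.

\medskip
\noindent\textbf{Algorithm 1 (Safeguarded method), with input $x_0$ and $g_0\in\partial f(x_0)$}
\begin{tabbing}
\quad\=\qquad\=\qquad\=\kill
\>\textbf{for} $k=0,1,2,\ldots$\\
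\>\>$v_k=0$ if $k$ is a restart, and $v_k=u_{k-1}$ otherwise\\
\>\>\textbf{if} $v_k^Tg_k\le c_2$ \quad (a \emph{correction})\\
\>\>\>$u_k=v_k+(1-v_k^Tg_k)\,g_k/\|g_k\|^2$\\
\>\>\>choose $d_k\ne0$ with $\|d_k\|\le-K\|u_k\|\,g_k^Td_k$\\
\>\>\textbf{else}\\
\>\>\>$u_k=v_k$ and $d_k=-u_k$\\
\>\>take an Armijo-Wolfe step along $d_k$\\
\>\textbf{end}
\end{tabbing}

After a correction $u_k^Tg_k=1$, so $d_k=-u_k$ is always an admissible choice. By \emph{safeguarded L-BFGS} we mean the version that chooses $d_k=-H_kg_k$ if this is admissible, and $d_k=-u_k$ if not. The matrix $H_k$ is built from all steps in the usual way, with any memory and scaling; a restart affects only $u$. Safeguarded full BFGS is defined in the same way. The safeguard costs one vector of storage and $O(n)$ operations per iteration.

At an iteration that is not a correction, $u_k^Tg_k>c_2\ge1/K$. Hence the inequality $\|d_k\|\le-K\|u_k\|g_k^Td_k$ holds at \emph{every} iteration. Combining it with \eqref{armijo} gives
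\begin{equation}\label{step}
\|s_k\|\le C\,\|u_k\|\,(f_k-f_{k+1}),\qquad\text{where } C=K/c_1.
\end{equation}
An \emph{epoch} consists of a restart and the subsequent iterations up to, but not including, the next restart. We say that \emph{the epochs are unbounded} if their lengths have no finite upper bound. This includes the case of no restarts after $k=0$.

The safeguard does not interfere with fast convergence, in the following sense.

\begin{lemma}\label{lem:inactive}
In safeguarded BFGS or L-BFGS, let $p$ be a restart. Suppose that for all $k\ge p$ the cosine of the angle between $H_kg_k$ and $g_k$ is at least $1/K$, and that $\|g_{k+1}\|\le\frac12c_2\|g_k\|$ whenever $d_k=-H_kg_k$. Then $d_k=-H_kg_k$ for all $k\ge p$.
\end{lemma}
\begin{proof}
We show by induction that $\|v_k\|\|g_k\|\le c_2$, which is clear for $k=p$. If this holds at $k$, then $k$ is a correction and
$\|u_k\|^2\|g_k\|^2=1+\|v_k\|^2\|g_k\|^2-(v_k^Tg_k)^2\in[1,2]$.
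The lower bound and the angle condition show that $-H_kg_k$ is admissible. The upper bound then gives $\|v_{k+1}\|\|g_{k+1}\|\le c_2$.
\end{proof}

\subsection{The Dai--Yuan Method}
The conjugate gradient method of \cite{DY99} takes Armijo-Wolfe steps along
\begin{equation}\label{DY}
\hat d_0=-g_0,\qquad \hat d_{k+1}=-g_{k+1}+\frac{\|g_{k+1}\|^2}{\hat d_k^Ty_k}\,\hat d_k.
\end{equation}
Restarting it at iteration $k$ means setting $\hat d_k=-g_k$.

\begin{lemma}\label{lem:DY}
The Dai--Yuan method generates the same iterates as Algorithm~1 with the choice $d_k=-u_k$ and the same restarts. Every iteration is then a correction.
\end{lemma}
\begin{proof}
Rescaling $d_k$ by a positive factor does not change the points allowed by \eqref{armijo} and \eqref{wolfe}. So it suffices to show that every $k$ is a correction with $\hat d_k=-\alpha_ku_k$ for some $\alpha_k>0$. At a restart this holds with $\alpha_k=\|g_k\|^2$. Suppose it holds at $k$ and that $k+1$ is not a restart. Since $u_k^Tg_k=1$, \eqref{wolfe} gives $u_k^Tg_{k+1}\le c_2$, so $k+1$ is a correction. Moreover $\hat d_k^Ty_k=\alpha_k(1-u_k^Tg_{k+1})$, so \eqref{DY} becomes
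\[
\hat d_{k+1}=-g_{k+1}-\frac{\|g_{k+1}\|^2}{1-u_k^Tg_{k+1}}\,u_k=-\frac{\|g_{k+1}\|^2}{1-u_k^Tg_{k+1}}\,u_{k+1}.\qedhere
\]
\end{proof}

\section{Failure of L-BFGS for Every Memory and Every Scaling}\label{sec:failure}
We first show that some safeguard is needed. Fix $m\ge1$, let $n=4(m+1)$, and let $e_{b,j}$ be the coordinate vectors of $\R^n$, where $0\le j\le m$ and the subscript $b$ is read modulo $4$. Let $\mu_1,\ldots,\mu_m$ be proportional to $2m,2m-1,\ldots,m+1$, with sum one. Define
\[
\lambda=\frac1{2+\sum_j\mu_j^2},\qquad o_b=\sum_{j=1}^m\mu_je_{b,j},\qquad h_b=\lambda\,(e_{b,0}+e_{b,1}-o_{b-1}).
\]
Then $\|h_b\|^2=\lambda<1/2$ and
\begin{equation}\label{order}
\mu_1>\cdots>\mu_m>\lambda\mu_1.
\end{equation}
Let $\mathcal G$ consist of the vectors $e_{b,1},\ldots,e_{b,m},h_b$ for $b=0,1,2,3$, and set
\begin{equation}\label{fbad}
f(x)=\max_{g\in\mathcal G}\,g^Tx.
\end{equation}
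Since $\mathcal G$ is a basis of $\R^n$, this convex function is unbounded below.

Next we define a sequence of pairs $(g_k,\sigma_k)$, $k\ge0$, in consecutive blocks $b=0,1,2,\ldots$. Let
\[
S_{-1}=0,\qquad S_0=\sum_{j=1}^me_{0,j},\qquad S_b=\sum_{j=0}^me_{b,j}-o_{b-1}\quad(b\ge1).
\]
Block $b$ consists of the pairs $(e_{b,j},\,S_{b-1}+e_{b,1}+\cdots+e_{b,j})$ for $j=1,\ldots,m$, followed, if $b\ge1$, by the pair $(h_b,S_b)$.

\begin{lemma}\label{lem:cycle}
Let $y_j=g_{j+1}-g_j$ and $J_k=\{j\ge0: k-m\le j<k\}$. For every $k\ge0$:
\begin{itemize}
\item[(i)] $g_k^T\sigma_k=1$, and $g_k^T\sigma_j=0$ for $j\in J_k$;
\item[(ii)] $g_k+\sum_{j\in J_k}(y_j^Tg_k)\,\sigma_j=\|g_k\|^2\sigma_k$;
\item[(iii)] if $g\in\mathcal G$ and $g\ne g_k$, then the sequence $(g_k-g)^T\sigma_i$, $i\ge k$, has a nonzero term, and the first such term is positive.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{appA}.
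\end{proof}

\begin{theorem}\label{thm:fail}
Let $f$ be given by \eqref{fbad}, and let $0<c_1<c_2<1$. For each $x_0$ in a nonempty open set there is a sequence $x_k\to0$ of points of differentiability of $f$ with the following property. For every choice of scale factors $\gamma_k>0$, it is a sequence of iterates of L-BFGS with memory $m$, with steplengths that minimize $f$ exactly along $d_k$ and satisfy \eqref{armijo} and \eqref{wolfe}.
\end{theorem}
\begin{proof}
The numbers $(g-g')^T\sigma_i$, with $g,g'\in\mathcal G$, take finitely many values. Let $M$ be the largest of them and $\eta$ the smallest positive one. Choose $\rho\in(0,1)$ with $M\rho/(1-\rho)<\min\{\eta,1-c_1\}$. Given any sequence with $0<\tau_{k+1}\le\rho\tau_k$, define
\[
x_k=\sum_{i\ge k}\tau_i\sigma_i .
\]
Then $x_k\to0$. By Lemma~\ref{lem:cycle}(iii) and the choice of $\rho$, we have $g_k^Tx_k>g^Tx_k$ for all $g\in\mathcal G\setminus\{g_k\}$. Hence $\nabla f(x_k)=g_k$.

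We have $s_j=-\tau_j\sigma_j$, so (i) gives $s_j^Ty_j=\tau_j$ and $V_j=I+y_j\sigma_j^T$. For $j\in J_k$, (i) also gives $V_jg_k=g_k$ and $s_j^Tg_k=0$. The update \eqref{bfgs} therefore replaces $Hg_k$ by $Hg_k+(y_j^THg_k)\sigma_j$. Furthermore, $y_j^T\sigma_i=0$ when $i<j$ both lie in $J_k$, again by (i). Starting from $H=\gamma_kI$ and using (ii), we obtain
\[
H_kg_k=\gamma_k\Big(g_k+\sum_{j\in J_k}(y_j^Tg_k)\sigma_j\Big)=\gamma_k\|g_k\|^2\sigma_k.
\]
So $s_k$ is a positive multiple of $-H_kg_k$. Since $g_{k+1}^T\sigma_k=0$ and $f$ is convex, the line search is exact, and \eqref{wolfe} holds. Since $-g_k^Ts_k=\tau_k$ and
\[
f_k-f_{k+1}=\tau_k+(g_k-g_{k+1})^Tx_{k+1}\ge\tau_k\Big(1-\frac{M\rho}{1-\rho}\Big)\ge c_1\tau_k,
\]
\eqref{armijo} holds too. Finally, the $\sigma_i$ span $\R^n$. Perturbing finitely many terms of the sequence $\tau_k=(\rho/2)^k$ therefore moves $x_0$ over an open set.
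\end{proof}

Unboundedness of $f$ is not essential. For large $B$, the function $\max\{f(x),\|x\|_\infty-B\}$ has bounded level sets and a negative minimum value, and it agrees with $f$ near all the iterates. Thus the success of the unscaled method on \eqref{AOf} does not extend to convex functions in general.

\section{Convergence of the Safeguarded Method}\label{sec:conv}
All results from here on concern Algorithm~1, with any admissible choice of directions and any Armijo-Wolfe line search.

\subsection{The Basic Estimate}
For $\kappa\ge1$ define the increasing function
\[
\Phi(\kappa)=\frac{2\kappa^2}{(1-c_2)^2}\Big(3+\frac{\log2\kappa}{\log(1/c_2)}\Big).
\]
The next lemma says that an epoch cannot last long if the inequalities $g_k^Tw\ge1$ have solutions that are short and vary slowly with $k$.

\begin{lemma}\label{lem:basic}
Let $p\le q$, and let $w_p,\ldots,w_q$ satisfy $g_k^Tw_k\ge1$. Define
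\[
R_k=\|v_p\|+\|w_p\|+\sum_{j=p+1}^k\|w_j-w_{j-1}\|.
\]
Then $\|w_k\|\le R_k$ and $\|u_k\|\le2R_k$ for $p\le k\le q$. If, in addition, $p$ and $q$ lie in the same epoch and $\|g_k\|\le L$ for $p\le k\le q$, then
\[
q-p+1\le\Phi(LR_q).
\]
\end{lemma}
\begin{proof}
The bound on $\|w_k\|$ is the triangle inequality. At a correction, $u_k=v_k+\xi g_k$ with $\xi=(1-v_k^Tg_k)/\|g_k\|^2>0$. Since $g_k^T(v_k-w_k)\le-\xi\|g_k\|^2$, we get
\begin{equation}\label{fejer}
\|u_k-w_k\|^2\le\|v_k-w_k\|^2-\xi^2\|g_k\|^2\le\|v_k-w_k\|^2-\frac{(1-c_2)^2}{\|g_k\|^2}.
\end{equation}
At other iterations $u_k=v_k$. If $k=p$ or $k$ is a restart, then $\|v_k-w_k\|\le R_k$. Otherwise
\begin{equation}\label{drift}
\|v_k-w_k\|\le\|u_{k-1}-w_{k-1}\|+R_k-R_{k-1}.
\end{equation}
By induction $\|u_k-w_k\|\le R_k$, and so $\|u_k\|\le2R_k$.

Now make the additional assumptions, and let $\kappa=LR_q$. Note that $\kappa\ge g_q^Tw_q\ge1$. Since $\|u_{k-1}-w_{k-1}\|\le R_{k-1}\le R_k$, \eqref{drift} implies
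\[
R_k^2-\|v_k-w_k\|^2\ge R_{k-1}^2-\|u_{k-1}-w_{k-1}\|^2\qquad(p<k\le q).
\]
Together with \eqref{fejer}, this shows that the number $U$ of corrections among $p,\ldots,q$ satisfies $U(1-c_2)^2/L^2\le R_q^2$. That is, $U\le\kappa^2/(1-c_2)^2$.

The other iterations form at most $U+1$ runs of consecutive indices. During a run of length $\ell$, the vector $u_k$ equals a fixed $u$ and $d_k=-u$. So, by \eqref{wolfe}, $u^Tg_{k+1}\le c_2u^Tg_k$. At the first index of the run $u^Tg_k\le2\kappa$, and at the last $u^Tg_k>c_2$. Hence $\ell<2+\log2\kappa/\log(1/c_2)$. Adding up the runs and the corrections gives the result.
\end{proof}

For example, on the function \eqref{AOf} we can take $w_k=(0,1,\ldots,1)^T/(n-1)$ for all $k$. Hence, without restarts and from any starting point, Algorithm~1 stops with a direction along which $f$ is unbounded below, after at most $\Phi\big(\sqrt{1+a^2/(n-1)}\big)$ iterations.

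\subsection{Locally Lipschitz Functions}
The Goldstein subdifferential \cite{Gol77} is the compact convex set
\[
\partial_\delta f(x)=\conv\bigcup_{\|z-x\|\le\delta}\partial f(z).
\]
Its intersection over all $\delta>0$ is $\partial f(x)$. A point $x$ is \emph{$(\delta,\epsilon)$-stationary} if $\partial_\delta f(x)$ contains a vector of norm at most $\epsilon$. If it is not, let $\bar g$ be the shortest vector in $\partial_\delta f(x)$. Then $w=\bar g/\|\bar g\|^2$ satisfies
\begin{equation}\label{sep}
\|w\|\le1/\epsilon,\qquad g^Tw\ge1\quad\text{for all }g\in\partial_\delta f(x).
\end{equation}

Without restarts $u_k$ may grow, so that by \eqref{step} the iterates may travel a long way while $f$ hardly decreases. The key point is that $\|u_k\|$ grows at most linearly with the distance travelled. The divergence of the harmonic series then forces an unbounded decrease in $f$.

\begin{lemma}\label{lem:harmonic}
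Let $p\le q$ lie in the same epoch, with $\|v_p\|\le1/\epsilon$. Suppose that, for $p\le k\le q$, $\|g_k\|\le L$ and $x_k$ is not $(\delta,\epsilon)$-stationary. Then
\[
q-p+1\le\Phi\Big(\frac{2L}{\epsilon}\exp\frac{4C(f_p-f_q)}{\delta\epsilon}\Big).
\]
\end{lemma}
\begin{proof}
Let $k_1=p$, and let $k_{i+1}$ be the first $k\in(k_i,q]$ with $\|x_k-x_{k_i}\|>\delta$, as long as one exists. This defines $k_1<\cdots<k_I$, and we put $k_{I+1}=q+1$. For $k_i\le k<k_{i+1}$, let $w_k$ be the vector given by \eqref{sep} at $x_{k_i}$. For these $k$ we have $g_k^Tw_k\ge1$ and $R_k\le2i/\epsilon$, so Lemma~\ref{lem:basic} gives $\|u_k\|\le4i/\epsilon$. By \eqref{step},
\[
\delta<\sum_{k=k_i}^{k_{i+1}-1}\|s_k\|\le\frac{4Ci}{\epsilon}\,(f_{k_i}-f_{k_{i+1}})\qquad(i<I).
\]
Dividing by $i$ and summing, we find
\[
\log I\le\sum_{i<I}\frac1i\le\frac{4C(f_p-f_q)}{\delta\epsilon}.
\]
Since $R_q\le2I/\epsilon$, the result follows from Lemma~\ref{lem:basic}.
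\end{proof}

We are now in a position to prove the main theorem.

\begin{theorem}\label{thm:main}
Let $f$ be locally Lipschitz, and suppose that the epochs are unbounded, as they are when no restarts are made. If the iterates are bounded, then they have a stationary cluster point $\bar x$, and $f(x_k)\downarrow f(\bar x)$.
\end{theorem}
\begin{proof}
Suppose that no cluster point is stationary. Then there are $\delta,\epsilon>0$ and $k_0$ such that no $x_k$ with $k\ge k_0$ is $(\delta,\epsilon)$-stationary. Indeed, otherwise some subsequence of $(1/j,1/j)$-stationary iterates, $j\to\infty$, would converge to a point $\bar x$, and then $0\in\partial_\delta f(\bar x)$ for every $\delta>0$.

Since the iterates are bounded, so are the $g_k$ and the $f_k$. Lemma~\ref{lem:harmonic} therefore gives a common bound on the lengths of all epochs that begin at some $p\ge k_0$, since there $v_p=0$. As the epochs are unbounded, there must be a final, infinite epoch. Choose $p\ge k_0$ in it, and reduce $\epsilon$ so that $\|v_p\|\le1/\epsilon$. Lemma~\ref{lem:harmonic} now bounds $q-p$ for all $q\ge p$, a contradiction. The last assertion holds because $f_k$ is nonincreasing.
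\end{proof}

\subsection{Stationarity of Every Cluster Point}
The stronger conclusion sought by Lewis and Overton can be obtained by discarding gradients that were computed too far away. Choose positive numbers $r_k\downarrow0$ with $\sum r_k=\infty$, for example $r_k=1/\sqrt{k+1}$, and use the rule
\begin{equation}\label{rule}
k\ge1\text{ is a restart if and only if }\|x_k-x_p\|>r_k,
\end{equation}
where $p$ is the last restart before $k$. The finite length argument in the following proof is modelled on Kiwiel's analysis of gradient sampling \cite{Kiw07}.

\begin{theorem}\label{thm:all}
If $f$ is locally Lipschitz and the rule \eqref{rule} is used, then every cluster point of the iterates is stationary.
\end{theorem}
\begin{proof}
Let $\bar x$ be a cluster point that is not stationary, so $f_k\downarrow f(\bar x)$. Choose $\delta>0$, $w$ and $L$ such that $g^Tw\ge1$ and $\|g\|\le L$ for all $g\in\partial_{3\delta}f(\bar x)$. If there were a last restart $p$, then \eqref{rule} would give $x_k\to x_p=\bar x$. Lemma~\ref{lem:basic}, applied from a late index onward with $w_k=w$, would then bound the length of an infinite epoch. So there are infinitely many restarts. Let $k_0$ be one with $2r_{k_0}\le\delta$.

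Suppose that $k\ge k_0$ and $\|x_k-\bar x\|\le2\delta$. By \eqref{rule}, all iterates in the epoch of $k$ lie within $3\delta$ of $\bar x$. Applying Lemma~\ref{lem:basic} to this epoch with $w_j=w$, we see that its length is at most $N=\Phi(L\|w\|)$ and that $\|u_k\|\le2\|w\|$. By \eqref{step},
\[
\|s_k\|\le2C\|w\|(f_k-f_{k+1}).
\]
Choose $k_1\ge k_0$ with $\|x_{k_1}-\bar x\|\le\delta$ and $2C\|w\|(f_{k_1}-f(\bar x))\le\delta$. By induction, all later iterates lie within $2\delta$ of $\bar x$, and $\sum_{k\ge k_1}\|s_k\|\le\delta$. Let $p_1<p_2<\cdots$ be the restarts after $k_1$. Then $p_{i+1}-p_i\le N$, and so
\[
\delta\ge\sum_{i\ge2}\|x_{p_i}-x_{p_{i-1}}\|\ge\sum_{i\ge2}r_{p_i}\ge\frac1N\sum_{k\ge p_2}r_k=\infty,
\]
a contradiction.
\end{proof}

\subsection{Convex Functions}
For convex functions there is a natural choice of $w_k$, and no boundedness assumption is needed. Let $\zeta=1+2C$.

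\begin{lemma}\label{lem:convex}
Let $f$ be convex, let $z\in\R^n$, and let $p$ be a restart. Suppose that $\Delta_k=f_k-f(z)>0$ for $p\le k\le q$. Then Lemma~\ref{lem:basic} applies with $w_k=(x_k-z)/\Delta_k$, and
\begin{equation}\label{Rbound}
R_k\le\frac{\|x_p-z\|}{\Delta_p}\Big(\frac{\Delta_p}{\Delta_k}\Big)^{\zeta}\qquad(p\le k\le q).
\end{equation}
\end{lemma}
\begin{proof}
The subgradient inequality gives $g_k^Tw_k\ge1$, and \eqref{Rbound} is an equality for $k=p$. For $p\le k<q$, let $\chi=\Delta_k/\Delta_{k+1}-1\ge0$, so that
$w_{k+1}-w_k=s_k/\Delta_{k+1}+\chi w_k$.
By \eqref{step} and Lemma~\ref{lem:basic}, $\|s_k\|/\Delta_{k+1}\le2CR_k\chi$ and $\|w_k\|\le R_k$. Hence
\[
R_{k+1}\le(1+\zeta\chi)R_k\le(1+\chi)^\zeta R_k,
\]
and \eqref{Rbound} follows by induction.
\end{proof}

\begin{theorem}\label{thm:convex}
Let $f:\R^n\to\R$ be convex, and suppose that the epochs are unbounded. Then $f(x_k)\downarrow\inf f$, whether or not the infimum is finite or attained. If no restarts are made and $\|g_k\|\le L$ for all $k$, then, for any $z$ and $\epsilon>0$, the inequality $f(x_k)-f(z)\ge\epsilon$ implies
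\[
k+1\le\Phi\Big(\frac{L\|x_0-z\|}{\Delta_0}\Big(\frac{\Delta_0}{\epsilon}\Big)^\zeta\Big),\qquad\text{where }\Delta_0=f(x_0)-f(z).
\]
\end{theorem}
\begin{proof}
Suppose that $f(z)<\lim f_k$ for some $z$. By Lemma~\ref{lem:convex} with $p=0$, the $R_k$ are bounded. Since $\|x_k-z\|\le\Delta_0R_k$, so are the iterates. By Theorem~\ref{thm:main}, $\lim f_k$ is the value of $f$ at a stationary point, hence its minimum value, a contradiction. The bound on $k$ is immediate from Lemmas~\ref{lem:basic} and~\ref{lem:convex}.
\end{proof}

By Lemma~\ref{lem:DY} we obtain the following result about the classical method.

\begin{corollary}
Let the Dai--Yuan method \eqref{DY} be run without restarts, using any Armijo-Wolfe line search. If $f$ is locally Lipschitz and the iterates are bounded, then they have a Clarke stationary cluster point. If $f$ is convex, then $f(x_k)\downarrow\inf f$.
\end{corollary}

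\section{Rates of Convergence}\label{sec:rates}
The bounds in Lemma~\ref{lem:harmonic} and Theorem~\ref{thm:convex} do not depend on $n$, but the first is exponential and the second has a large exponent. Restarts give much better bounds. In this section we assume that $\|g_k\|\le L$ for all $k$, that $f_*=\inf f$ is finite, and we write $\Delta=f(x_0)-f_*$.

\subsection{Progress in One Epoch}
Call an epoch \emph{$\kappa$-long} if it has more than $\Phi(\kappa)$ iterations, and let $\theta=2^{-1/\zeta}<1$.

\begin{lemma}\label{lem:epoch}
Let $p<p'$ be consecutive restarts bounding a $\kappa$-long epoch.
\begin{itemize}
\item[(i)] If $x_p$ is not $(\delta,\epsilon)$-stationary and $\kappa\ge L/\epsilon$, then $f_{p'}\le f_p-\delta\epsilon/(2C)$.
\item[(ii)] If $f$ is convex, $f_p>f(z)$ and $\kappa\ge2L\|x_p-z\|/(f_p-f(z))$, then
$f_{p'}-f(z)\le\theta\,(f_p-f(z))$.
\end{itemize}
\end{lemma}
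\begin{proof}
(i) Let $w$ be given by \eqref{sep} at $x_p$. Lemma~\ref{lem:basic} applies with $w_k=w$ and $R_k\le1/\epsilon$ for as long as $\|x_k-x_p\|\le\delta$. As the epoch is $\kappa$-long, it contains a first index $q$ with $\|x_q-x_p\|>\delta$. For $p\le k<q$ we have $\|u_k\|\le2/\epsilon$, so \eqref{step} gives $\delta\le(2C/\epsilon)(f_p-f_q)$.

(ii) If the conclusion fails, then $\Delta_k>\theta\Delta_p$ throughout the epoch, and \eqref{Rbound} gives $LR_k\le\kappa$. By Lemma~\ref{lem:basic}, the epoch is not $\kappa$-long.
\end{proof}

The algorithm does not know $\delta$, $\epsilon$ or $z$, so each epoch achieves these estimates for all their admissible values at once. Only the length of the epoch must be chosen.

\subsection{Results for a Specific Restart Schedule}
We use a schedule in the spirit of Luby, Sinclair and Zuckerman \cite{LSZ93}, in which every length occurs with positive frequency. Fix an integer $N_0\ge1$, and let the $j$th epoch, $j\ge1$, have length
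\begin{equation}\label{schedule}
N_0\Big\lceil\frac{2^{\nu(j)}}{(\nu(j)+1)^2}\Big\rceil,
\end{equation}
where $2^{\nu(j)}$ is the largest power of two that divides $j$. Below, the constants implied by $O(\cdot)$ depend only on $c_1$, $c_2$, $K$ and $N_0$. Let
\[
\Psi(\kappa)=\kappa^2\log^3(2\kappa).
\]

\begin{lemma}\label{lem:schedule}
For any $\kappa\ge1$ and any integer $T\ge1$, at least $T$ epochs that are $\kappa$-long are completed within the first $O(T\Psi(\kappa))$ iterations.
\end{lemma}
\begin{proof}
At most $J/2^\nu$ of the indices $j\le J$ have $\nu(j)=\nu$. So the first $J$ epochs have total length at most $N_0J\big(1+\sum_{\nu\ge0}(\nu+1)^{-2}\big)\le3N_0J$. The quantity $2^\nu/(\nu+1)^2$ is increasing for $\nu\ge2$. Let $\nu\ge2$ be least such that it exceeds $\Phi(\kappa)$. Then $2^\nu=O(\Psi(\kappa))$, and the $j$th epoch is $\kappa$-long whenever $2^\nu$ divides $j$. Take $J=2^\nu T$.
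\end{proof}

\begin{theorem}\label{thm:rates}
Suppose that the schedule \eqref{schedule} is used. Then all of the following hold.
\begin{itemize}
\item[(i)] For every $\delta>0$ and $0<\epsilon\le L$, a $(\delta,\epsilon)$-stationary iterate occurs within
\[
O\Big(\Big(1+\frac{\Delta}{\delta\epsilon}\Big)\Psi(L/\epsilon)\Big)\quad\text{iterations.}
\]
\item[(ii)] Let $f$ be convex with a nonempty set $X_*$ of minimizers. Suppose that, for some $D$ and some $\alpha\in[0,1]$, we have $\dist(x_k,X_*)\le D(f_k-f_*)^\alpha$ for all $k$. Then, for every $0<\epsilon<\Delta$, we have $f_k-f_*\le\epsilon$ within
\[
O\big(\Psi(LD\epsilon^{\alpha-1})\log(2\Delta/\epsilon)\big)\quad\text{iterations.}
\]
\item[(iii)] If $f$ is continuous and piecewise linear with finitely many pieces, not necessarily convex, then $f_k$ converges R-linearly to the value of $f$ at a stationary point.
\end{itemize}
\end{theorem}
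\begin{proof}
(i) Let $\kappa=L/\epsilon$. By Lemma~\ref{lem:epoch}(i), at most $2C\Delta/(\delta\epsilon)$ of the $\kappa$-long epochs begin at a point that is not $(\delta,\epsilon)$-stationary. Now apply Lemma~\ref{lem:schedule}.

(ii) Let $\kappa=2LD\epsilon^{\alpha-1}$. We have $\kappa\ge2$ because $\Delta\le L\,\dist(x_0,X_*)\le LD\Delta^\alpha$. If $f_p-f_*>\epsilon$ and $z$ is the minimizer nearest to $x_p$, then $\kappa\ge2L\|x_p-z\|/(f_p-f_*)$. By Lemma~\ref{lem:epoch}(ii), each $\kappa$-long epoch beginning at such a point multiplies the error by at most $\theta$. Again apply Lemma~\ref{lem:schedule}.

(iii) See Appendix~\ref{appB}.
\end{proof}

Up to logarithmic factors, the bound in (i) has the order $\Delta L^2/(\delta\epsilon^3)$ obtained by Zhang et al.\ \cite{ZLJSJ20} for a randomized method that is given $\delta$ and $\epsilon$; see \cite{KL22} for a deterministic counterpart. In (ii), the case $\alpha=0$ covers Lipschitz convex functions with bounded level sets and gives $\tilde O(L^2D^2/\epsilon^2)$. The case $\alpha=1/2$ covers strongly convex functions and gives $\tilde O(1/\epsilon)$. The case $\alpha=1$ covers sharp minima and gives linear convergence at a rate independent of $n$.

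\subsection{Counting Function Evaluations}
So far we have counted line searches. For general Lipschitz functions this is unavoidable, since no deterministic method finds $(\delta,\epsilon)$-stationary points with a number of evaluations independent of the dimension \cite{JKLSZ23}. For convex functions we can count evaluations as well.

Scale $d_k$ to unit length and use the bracketing search of \cite{LO13}. It begins with $t=1$ and the bracket $[\alpha,\beta]=[0,\infty]$. It sets $\beta=t$ if \eqref{armijo} fails, otherwise sets $\alpha=t$ if \eqref{wolfe} fails, and otherwise accepts $t$. The next trial is $2\alpha$ if $\beta=\infty$, and the midpoint of the bracket if not. We \emph{truncate} this search once $\beta-\alpha\le\omega$. In that case we return $t_k=\alpha$, which may be zero, and let $g_{k+1}$ be the subgradient computed at $x_k+\beta d_k$.

\begin{corollary}
Let $f$ be convex and $L$-Lipschitz, and let $\{x:f(x)\le f(x_0)\}$ have diameter at most $D$. Let $0<\epsilon<\Delta$. With the schedule \eqref{schedule} and the search truncated at $\omega=\epsilon/(4L)$, Algorithm~1 reaches $f_k-f_*\le\epsilon$ after
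\[
O\big(\Psi(LD/\epsilon)\,\log(2\Delta/\epsilon)\,\log(2+D+L/\epsilon)\big)
\]
evaluations of $f$ and a subgradient.
\end{corollary}
\begin{proof}
Condition \eqref{armijo} fails for $t>D$, so each search makes $O(\log(2+D+L/\epsilon))$ trials. A truncated step satisfies \eqref{armijo}. It also satisfies \eqref{wolfe}, because by convexity
\[
g_{k+1}^Td_k\ge\frac{f(x_k+\beta d_k)-f_k}{\beta}>c_1g_k^Td_k>c_2g_k^Td_k.
\]
Hence \eqref{step} and Lemma~\ref{lem:basic} remain valid. Let $z$ be a minimizer. Each $g_k$ is a subgradient at a point within $\omega$ of $x_k$, so
\[
g_k^T(x_k-z)\ge f_k-f_*-2L\omega=f_k-f_*-\epsilon/2.
\]
The proofs of Lemmas~\ref{lem:convex} and~\ref{lem:epoch}(ii) therefore apply with $f(z)$ replaced by $f_*+\epsilon/2$. With $\kappa=4LD/\epsilon$, each $\kappa$-long epoch that begins with $f_p-f_*>\epsilon$ multiplies $f_p-f_*-\epsilon/2$ by at most $\theta$. Lemma~\ref{lem:schedule} completes the proof.
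\end{proof}

Up to logarithmic factors, this is the order $L^2D^2/\epsilon^2$ of the classical lower bound for first-order methods in high dimension \cite{NY83}.

\section{Concluding Remarks}\label{sec:conclude}
We have shown that L-BFGS can fail on convex piecewise linear functions for each memory size, whatever the scaling, and that the ordinary Armijo-Wolfe conditions are nevertheless sufficient for nonsmooth optimization. One extra vector makes BFGS and L-BFGS globally convergent on all locally Lipschitz functions, and the Dai--Yuan method is globally convergent as it stands.

The results have limitations. Theorem~\ref{thm:fail} uses particular exact steplengths, and we do not claim that the bracketing search selects them. The convergence theorems assume exact arithmetic. Their constants grow with $K/c_1$, and we have not tested the safeguard numerically. They also use nothing about the quasi-Newton direction except that it is admissible, so they do not explain the good practical behavior of full BFGS. In particular, we have proved linear convergence for piecewise linear functions and for sharp convex minima, but not for the general semi-algebraic functions considered by Lewis and Overton. It remains open whether safeguarded BFGS has a linear rate on typical functions of that class.

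\appendix
\section{Proof of Lemma \ref{lem:cycle}}\label{appA}
Let \emph{group} $b$ be the set of coordinate vectors $e_{b,0},\ldots,e_{b,m}$. The vectors $h_b$ and $S_b$ involve only groups $b$ and $b-1$.

First suppose that $g_k=e_{b,j}$. The indices in $J_k$ lie in blocks $b$ and $b-1$. For $i\in J_k$, the vectors $g_i$ and $\sigma_i$ therefore involve only groups $b-1$, $b-2$, $b-3$ and the vectors $e_{b,1},\ldots,e_{b,j-1}$. So they are orthogonal to $g_k$, and (i) follows. Also $y_i^Tg_k=0$ for $i\in J_k$, except that $y_{k-1}^Tg_k=1$. Thus (ii) reduces to $\sigma_k=g_k+\sigma_{k-1}$, or to $\sigma_0=g_0$ if $k=0$, and this holds by definition.

Now suppose that $g_k=h_b$, with $b\ge1$. The indices in $J_k$ are those of $e_{b,1},\ldots,e_{b,m}$. For $i\in J_k$ we have $h_b^T\sigma_i=\lambda(1-o_{b-1}^TS_{b-1})=0$. Also $h_b^TS_b=\lambda(2+\sum\mu_j^2)=1$, which proves (i). The inner product $g_i^Th_b$ equals $\lambda$ for $i=k-m$ and for $i=k$, and it vanishes in between. So the left side of (ii) is
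\[
h_b+\lambda(\sigma_{k-1}-\sigma_{k-m})=h_b+\lambda\sum_{j=2}^me_{b,j}=\lambda S_b=\|h_b\|^2\sigma_k.
\]

For (iii), we list the values of $g^T\sigma$ for all $g\in\mathcal G$, with $1\le l\le m$:
\[
\begin{array}{c|c|c}
g&\sigma=S_{b-1}+e_{b,1}+\cdots+e_{b,j}\ \ (b\ge2)&\sigma=S_b\ \ (b\ge1)\\ \hline
e_{b+1,l}&0&0\\
h_{b+1}&-\lambda(\mu_1+\cdots+\mu_j)&-\lambda\\
e_{b,l}&1\text{ if }l\le j,\text{ and }0\text{ otherwise}&1\\
h_b&0&1\\
e_{b-1,l}&1&-\mu_l\\
h_{b-1}&1&-\lambda\mu_1\\
e_{b-2,l}&-\mu_l&0\\
h_{b-2}&-\lambda\mu_1&0
\end{array}
\]
The middle column also holds for $b=0$ and $b=1$, with two changes: the entries for $g$ with a negative first subscript are $0$, and the entry for $h_0$ is $\lambda$. In particular, all the values are at most $1$.

Let $k$ lie in block $b$, and let $k^*$ be the last index of block $b+1$, so that $\sigma_{k^*}=S_{b+1}$. By the table, $g_k^T\sigma_i=1$ for $k\le i<k^*$. Hence $(g_k-g)^T\sigma_i\ge0$ for these $i$, and it suffices to find a positive term with $k\le i\le k^*$.

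If $g^T\sigma_k<1$, take $i=k$. Otherwise the table shows that either $g$ precedes $g_k$ in block $b$, or $b\ge1$ and $g$ occurs in block $b-1$. In the second case take $i$ to be the last index of block $b$, at which $g^T\sigma_i<0$. In the first case take $i=k^*$. The inner products of $S_{b+1}$ with $e_{b,1},\ldots,e_{b,m},h_b$ are $-\mu_1,\ldots,-\mu_m,-\lambda\mu_1$, and these are strictly increasing by \eqref{order}. So $(g_k-g)^T\sigma_{k^*}>0$. \qed

\section{Proof of Theorem \ref{thm:rates}(iii)}\label{appB}
Cover $\R^n$ by finitely many closed polyhedra $P_i$ with nonempty interiors, such that $f(x)=a_i^Tx+b_i$ on $P_i$. Then $\partial f(x)=\conv\{a_i:x\in P_i\}$. We may take $L=\max\|a_i\|$, which is a Lipschitz constant for $f$.

Call an index set $I$ \emph{critical} if $0\in\conv\{a_i:i\in I\}$. Choose $\epsilon\in(0,L]$ smaller than the distance from $0$ to $\conv\{a_i:i\in I\}$ for every nonempty $I$ that is not critical. If $I$ is critical, then every point of $P_I=\bigcap_{i\in I}P_i$ is stationary. Moreover $f$ is constant on $P_I$, since there it equals a convex combination of the affine pieces with zero gradient. Every stationary point lies in such a set, so the set $F$ of values of $f$ at stationary points is finite.

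By Hoffman's bound \cite{Hof52}, the distance from a point to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. By Farkas' lemma, the largest violation of an inconsistent system of linear inequalities is bounded away from zero. Hence there are $\Gamma,\delta_0>0$ with the following property. If $\delta\le\delta_0$ and $\dist(x,P_i)\le\delta$ for all $i\in I$, then $P_I$ is nonempty and $\dist(x,P_I)\le\Gamma\delta$.

If $x$ is $(\delta,\epsilon)$-stationary, then $I=\{i:\dist(x,P_i)\le\delta\}$ is critical by the choice of $\epsilon$. Therefore
\begin{equation}\label{PL}
x\text{ is }(\delta,\epsilon)\text{-stationary and }\delta\le\delta_0\quad\Longrightarrow\quad\dist(f(x),F)\le L\Gamma\delta.
\end{equation}

Let $\bar f=\lim f_k$ and $\kappa=L/\epsilon$. For each $\delta\le\delta_0$, Lemma~\ref{lem:epoch}(i) shows that all but finitely many $\kappa$-long epochs begin at $(\delta,\epsilon)$-stationary points. By \eqref{PL}, $\dist(\bar f,F)\le L\Gamma\delta$. Since $\delta$ is arbitrary, $\bar f\in F$.

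As $F$ is finite, for all large $p$ we have $\dist(f_p,F)=f_p-\bar f$, and $\delta=(f_p-\bar f)/(2L\Gamma)$ is at most $\delta_0$. If $\delta=0$, the values are constant from then on. Otherwise \eqref{PL} shows that $x_p$ is not $(\delta,\epsilon)$-stationary. If a $\kappa$-long epoch begins at $p$, Lemma~\ref{lem:epoch}(i) then gives
\[
f_{p'}-\bar f\le\Big(1-\frac{\epsilon}{4CL\Gamma}\Big)(f_p-\bar f).
\]
By Lemma~\ref{lem:schedule}, the number of $\kappa$-long epochs completed by iteration $k$ grows linearly with $k$. Since $f_k$ is nonincreasing, it converges R-linearly to $\bar f$. \qed

\end{document}
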